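# Spherical vector bundles of every possible rank on quartic double fivefolds

Claude

*Autonomous unpublished manuscript*

## 1. Known results and the new theorem

Let $f$ be a complex quartic form in six variables defining a smooth hypersurface, and let $\pi:X=X_f=\{w^2=f\}\to\mathbb P^5$ be the double cover. Kuznetsov [K] proved that
$$\mathcal A_X=\{F\in D^b(X): H^\bullet(X,F(-j))=0\text{ for }j=0,1,2,3\}$$
is a Calabi–Yau category of dimension 3. An object $F$ is *spherical* if $\operatorname{Ext}^k(F,F)$ is $\mathbb C$ for $k=0,3$ and zero otherwise. A bundle $E$ is *Ulrich* if $\pi_*E$ is trivial. In that case $E(-1),E(-2)\in\mathcal A_X$.

**Previous results.** Abuaf [A] proved that, for general $f$, the category $\mathcal A_X$ contains a spherical bundle of rank 6. His proof uses the $\mathrm{Spin}_{12}$-invariant quartic and Macaulay2. Related constructions also give a single rank: a spherical bundle of rank 9 on the general cubic sevenfold [IM], and a conjecturally spherical bundle of rank 7 on double octic threefolds [AM]. Clifford algebra methods as in [HUB] give Ulrich bundles on double covers, but do not address rigidity. To my knowledge, without access to a literature search, rank 6 is the only rank previously established for spherical bundles in $\mathcal A_X$.

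We determine all possible ranks.

**Theorem.**

**(a)** For every even $r\ge4$ there is a dense Zariski open set of quartics $f$ for which $X_f$ carries a spherical Ulrich bundle $E_r$ of rank $r$. Thus $\mathcal A_{X_f}$ contains the spherical rank $r$ bundle $E_r(-1)$.

**(b)** For every smooth quartic double fivefold $X$, every nonzero vector bundle in $\mathcal A_X$ has even rank at least 4.

Hence, for very general $X$, **the ranks of spherical vector bundles in $\mathcal A_X$ are exactly $4,6,8,10,\dots$**

**Corollary.** For very general $X$, the exact autoequivalences of $\mathcal A_X$ have infinitely many orbits on spherical objects.

Abuaf's theorem is the case $r=6$ of (a). The open set in (a) may depend on $r$. Our proof uses neither [A] nor a computer.

**Method and credit.** We deform direct sums of Koszul matrix factorizations in directions prescribed by representations. For $r\not\equiv4\pmod 8$ we use representations of $\mathfrak{sl}_2$, an idea suggested by the "fuzzy spheres" of Myers and Polchinski–Strassler. For $r\equiv4\pmod8$ we pass through a K3 surface, in analogy with Clemens's construction of rigid curves on quintics. There we use representations of a deformed preprojective algebra in the sense of Crawley-Boevey and Holland. The matrix factorization formalism is due to Eisenbud, Buchweitz and Knörrer.

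## 2. Square roots of quartics

### 2.1 Definitions and quoted results

Let $T$ be a graded quotient of a polynomial ring over a field containing $\mathbb C$. A *root* of $f\in T_4$ is an endomorphism $A$ of degree 2 of a finite graded free $T$-module $V$, with $A^2=f\cdot\mathrm{id}$. Two roots of $f$ define a complex
$$C^k(A,A')=\operatorname{Hom}_T(V,V')_{2k},\qquad dB=A'B-(-1)^kBA,$$
with cohomology $H^k(A,A')$. Composition induces products on cohomology. Brackets denote graded commutators. Call $A$ *good* if
$$\dim H^0(A,A)\le1,\qquad H^1(A,A)=H^2(A,A)=0.$$

A *factorization* is a root $M$ together with a $\mathbb Z/2$-grading of $V$ for which $M$ is odd. For two factorizations of the same form, put $\partial B=M'B-BM$ for even $B$, and $\partial B=M'B+BM$ for odd $B$. Let $\mathcal H^+_j$ and $\mathcal H^-_j$ be the even and odd $\partial$-cohomology in degree $j$. Put $\operatorname{Ext}^k=\mathcal H^+_{2k}$ for even $k$, and $\operatorname{Ext}^k=\mathcal H^-_{2k}$ for odd $k$.

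We use the following known facts.

**(F1)** For roots of a smooth quartic in six variables, there is a linear form on $H^3(A,A)$ that makes the composition pairing $H^{3-k}(A',A)\times H^k(A,A')\to\mathbb C$ perfect.

This is graded Auslander–Reiten duality [AR, IT]. Indeed, roots are the graded maximal Cohen–Macaulay modules over $R=T[w]/(w^2-f)$. The complete resolution with differentials $w\mp A$ identifies $H^k$ with stable Ext. The ring $R$ is a Gorenstein isolated singularity of dimension 6 with canonical module $R(-4)$, so the Serre functor is $(-4)[5]=[3]$.

**(F2)** For factorizations of a smooth quartic in four variables, there are traces $\tau:\operatorname{Ext}^2(M,M)\to\mathbb C$ giving perfect pairings between $\operatorname{Ext}^k(M,M')$ and $\operatorname{Ext}^{2-k}(M',M)$, with $\tau(ab)=(-1)^k\tau(ba)$. This is Serre duality on the K3 surface, through Orlov's equivalence [O].

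**(F3)** The ideal of a reduced union $Y$ of $m$ linear subspaces of projective space is $m$-regular [DS]. In particular, every section of $\mathcal O_Y(m)$ extends to a form of degree $m$.

**(F4)** Whitehead's lemmas: $H^1(\mathfrak{sl}_2,N)=H^2(\mathfrak{sl}_2,N)=0$ for every finite-dimensional representation $N$.

### 2.2 From roots to bundles

Suppose $V=T\otimes(U_1\oplus U_0\oplus U_{-1})$, with $U_j$ in degree $j$. The component $U_{-1}\to U_1$ of a root has constant entries. Call it the *constant block*.

**Proposition 1.** Suppose that, over some field $\mathbb K\supset\mathbb C$, some quartic in six variables (possibly singular) has a good root of this shape, with bijective constant block and $\dim U_0=2r>0$. Then part (a) of the Theorem holds for $r$.

*Proof.* Bases of $U_{-1}$, $U_0$ and $AU_{-1}$ together form a basis of $V$. The submodule $V'$ generated by $U_{-1}$ and $AU_{-1}$ is $A$-stable. Its identity is the coboundary of the map $u\mapsto0$, $Au\mapsto u$, where $u\in U_{-1}$. So all Hom complexes to or from $V'$ are acyclic. The induced root on $V/V'$ is therefore good, and it is a $2r\times2r$ matrix of quadrics.

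Consider the complex scheme of pairs $(A,f)$, where $A$ is a $2r\times2r$ matrix of quadrics and $A^2=f$. The good pairs form an open subscheme $\mathcal G$. It is nonempty because it has a $\mathbb K$-point.

The projection from $\mathcal G$ to the space of quartics is smooth. To see this, take a small extension of Artin local rings with kernel $I$, a prescribed lift $\tilde f$, and any lift $\tilde A$. The error $\tilde A^2-\tilde f$ commutes with $\tilde A$, so it is a cocycle in $I\otimes C^2$. As $H^2=0$, it can be removed by correcting $\tilde A$. Thus the image of $\mathcal G$ is open and dense.

Take $(A,f)\in\mathcal G(\mathbb C)$ with $f$ smooth. Letting $w$ act by $A$ defines a sheaf $E$ on $X_f$ with $\pi_*E=\mathcal O^{2r}$. It is maximal Cohen–Macaulay, hence locally free of rank $r$. It has the resolution
$$\cdots\to\mathcal O_X(-4)^{2r}\xrightarrow{w+A}\mathcal O_X(-2)^{2r}\xrightarrow{w-A}\mathcal O_X^{2r}\to E\to0 .$$
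The sheaves $E(2k)$, $k\ge0$, have no higher cohomology, so $\operatorname{Ext}^k_X(E,E)=H^k(A,A)$. Goodness and (F1) show that $E$ is spherical.∎

### 2.3 Koszul blocks

Let $A$ be a root of $f$, and let $u,v$ be homogeneous with $\deg u+\deg v=4$. Then
$$A^{u,v}=\begin{pmatrix}A&u\\v&-A\end{pmatrix}$$
is a root of $f+uv$. The degrees of the generators of the second summand are increased by $\deg u-2$.

**Lemma 2.** Let $u$ be a nonzerodivisor and $A'$ a root of $f+uv$. The following maps are quasi-isomorphisms:

1. $C(A',A^{u,v})\to C_{T/(u)}(A',A)$, taking the first block row.
2. $C(A^{u,v},A')\to C_{T/(u)}(-A,A')$, taking the second block column.
3. If $u,v$ is a regular sequence, $C(A^{u,v},A^{u,v})\to C_{T/(u,v)}(A,A)$, taking the upper left block.

*Proof.* The first map is a surjective chain map. Given a cocycle $(uB_0,B_1)^t$ in its kernel, subtract $d\big((0,B_0)^t\big)$ to get a cocycle $(0,B)^t$. The first component of its differential is $uB$, so $B=0$. The kernel is therefore acyclic.

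The second statement is the transposed argument. For the third, apply the first, and then apply the second to $A^{u,v}\cong(-A)^{v,u}$ over $T/(u)$.
∎

For factorizations, the same proof works in each degree and parity.

Let $s,t$ be linear forms, $p,p'$ cubics, and $\alpha$ a matrix of quadrics with scalar square. Our building block is
$$Q(\alpha;s,t;p,p')=(\alpha^{s,p})^{t,p'}=
\begin{pmatrix}\alpha&s&t&0\\p&-\alpha&0&t\\p'&0&-\alpha&-s\\0&p'&-p&\alpha\end{pmatrix}.\tag{1}$$
It is a root of $\alpha^2+sp+tp'$. We place its four blocks of generators in degrees $1,0,0,-1$.

Let $Q_i,Q_j$ be two such roots of the same quartic, with $s_i,t_i,s_j,t_j$ linearly independent. The *corner* of a map from $Q_j$ to $Q_i$ is its $(1,4)$ block modulo these four forms. Applying parts 1 and 2 of Lemma 2, twice each, gives the following.

**Corner rule.** Taking corners is a quasi-isomorphism from $C(Q_j,Q_i)$ to the complex whose $k$-th term consists of matrices of degree $2k-2$ over $T/(s_i,t_i,s_j,t_j)$, with differential $B\mapsto\alpha_iB-(-1)^kB\alpha_j$.

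### 2.4 Two lemmas

From now on $\mathbb K=\mathbb C((\varepsilon))$.

**Lemma 3.** Let $C$ be a graded complex algebra with finite-dimensional pieces, and let $Z\subset C^2$ be a central subspace. Suppose $A_0,A_1,A_2\in C^1$ satisfy
$$(A_0+\varepsilon A_1+\varepsilon^2A_2)^2\in Z[\varepsilon]\pmod{\varepsilon^3}.$$
Let $H$ be the cohomology of $d=[A_0,-]$, and let $\delta$ be the differential induced on $H$ by $[A_1,-]$. Assume that $Z$ spans $H^2(H,\delta)$.

Then there is $A\in C^1[[\varepsilon]]$ with $A\equiv A_0+\varepsilon A_1\pmod{\varepsilon^2}$ and $A^2\in Z[[\varepsilon]]$. The cohomology $H_{\mathbb K}$ of $[A,-]$ over $\mathbb K$ satisfies
$$\dim H^k_{\mathbb K}\le\dim H^k(H,\delta).$$
If moreover $H^1(H,\delta)=0$, any $z\in Z$ that is nonzero in $H^2(H,\delta)$ is nonzero in $H^2_{\mathbb K}$.

*Proof.* Suppose $A^2=z(\varepsilon)+\varepsilon^m(R_0+\varepsilon R_1+\cdots)$ with $m\ge3$ and $z(\varepsilon)\in Z[\varepsilon]$. Since $A$ commutes with $A^2$, we have $dR_0=0$ and $[A_1,R_0]=-dR_1$. By assumption we can write
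$$R_0=z'+[A_1,u]+dv,\qquad z'\in Z,\quad du=0.$$
Replace $A$ by $A-\varepsilon^{m-1}u-\varepsilon^mv$. Since $2m-2\ge m+1$, the new square lies in $Z[\varepsilon]$ modulo $\varepsilon^{m+1}$. This process converges and does not change $A_0$ or $A_1$.

By Smith normal form, $(C[[\varepsilon]],[A,-])$ is a direct sum of one-term complexes $\mathbb C[[\varepsilon]]$ and two-term complexes with differential $\varepsilon^m$, $m\ge0$. Only the former contribute to $H_{\mathbb K}$. The groups $H^k(H,\delta)$ count the former together with the terms of the latter having $m\ge2$. This gives the inequality.

If $H^1(H,\delta)=0$, it follows that $\varepsilon$ kills the torsion in $H^2(C[[\varepsilon]])$. So if $z$ vanishes in $H^2_{\mathbb K}$, then $\varepsilon z=[A,B]$ for some $B=B_0+\varepsilon B_1+\cdots$. Then $dB_0=0$ and $[z]=\delta[B_0]$.
∎

**Lemma 4.** Let $B=B_0\oplus\dots\oplus B_4$ be a graded module over a polynomial ring. Let $h$ be a quadric such that $h:B_1\to B_3$ and $h^2:B_0\to B_4$ are bijective. Put $\widetilde B=B[x,y]/(x^2,y^2)$. Then $h+xy:\widetilde B_2\to\widetilde B_4$ is bijective.

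*Proof.* The map is the direct sum of two copies of $h:B_1\to B_3$ and the map
$$B_2\oplus B_0\to B_4\oplus B_2,\qquad(b,b')\mapsto(hb,\ b+hb').$$
Eliminating $b$ reduces the last map to $-h^2:B_0\to B_4$.
∎

## 3. Rank $2n$ for $n\ge3$, $n\not\equiv2\pmod4$

Let $G=\{0,1,2,3\}$ be the Klein four-group, written additively. Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. Thus $\sigma_a^2=1$, and $\sigma_a\sigma_b=-\sigma_b\sigma_a=\sqrt{-1}\,\sigma_c$ for cyclic $(a,b,c)$.

Write the polynomial ring in six variables as
$$S=\mathbb C[s_i,t_i:i\in G]\big/\big(\textstyle\sum s_i,\sum t_i\big).$$
The ideals $I_i=(s_i,t_i)$ define four 3-planes $\Pi_i\subset\mathbb P^5$. Any two meet transversally in a line $\Lambda_{ij}$, and no three meet. We use three interpolation facts.

* **(I1)** Arbitrary quadrics on the three disjoint lines $\Lambda_{ij}\subset\Pi_i$ extend to $\Pi_i$. Indeed, three disjoint lines in $\mathbb P^3$ lie on exactly one quadric, so they impose nine independent conditions.
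* **(I2)** Quartics on the $\Pi_i$ that agree on the six lines extend to $\mathbb P^5$, by (F3).
* **(I3)** Every quadric on $\Pi_j$ has a lift to $S$ vanishing on the three lines not contained in $\Pi_j$. Indeed, the ideals $I_iI_k$ with $i,j,k$ distinct vanish on those lines, and their degree 2 parts span $(S/I_j)_2$.

### Step 1. A special quartic

**Lemma 5.** There exist a smooth quartic $f\in S$ and expressions
$$f=\alpha_i^2+s_ip_i+t_ip_i',\qquad
\alpha_i=\begin{pmatrix}q_i&u_i\\v_i&-q_i\end{pmatrix}\in\mathfrak{sl}_2\otimes S_2\qquad(i\in G),$$
with the following properties.

1. On $\Lambda_{ij}$ we have $\alpha_i\sigma_{i+j}+\sigma_{i+j}\alpha_j=0$, and $q_i,u_i,v_i$ restrict to a basis of the quadrics.
2. If $i,j,k$ are distinct, $\alpha_j$ vanishes on $\Lambda_{ik}$.
3. The ring $B=S/(s_i,t_i,u_i,v_i,p_i,p_i')$ is Artinian, and $q_i:B_2\to B_4$ is bijective.

*Proof.* Property 3 is an open condition on three quadrics $q,u,v$ and two cubics $p,p'$ in four variables. By Lemma 4 it holds for
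$$(q,u,v,p,p')=(zz'+xy,\ x^2,\ y^2,\ z^3,\ z'^3).$$
It therefore still holds when $p=l_1l_2l_3$ and $p'=l_1'l_2'l_3'$ are general products of linear forms. The three lines $l_a=l_a'=0$ are then disjoint, and all triples of disjoint lines are projectively equivalent. Consequently:

$(*)$ For general $q,u,v$ on $\Pi_i$, property 3 holds for some cubics $p,p'\in\prod_{j\ne i}I_j$.

For general $q,u,v$, the surface $q^2+uv=0$ in $\Pi_i$ is also smooth outside $q=u=v=0$. Indeed, at a point where $(q,u,v)\ne0$, being singular imposes four independent conditions on their 1-jets.

Consider the vector space of tuples $\alpha_i\in\mathfrak{sl}_2\otimes(S/I_i)_2$ satisfying the linear equations in property 1. By (I1) it surjects onto each factor. So a general tuple satisfies property 1 and both genericity statements above, for every $i$. Lift the $\alpha_i$ using (I3), which gives property 2.

The quartics $\alpha_i^2|_{\Pi_i}$ agree on the lines, so they extend to some $f_0$ by (I2). Take $f$ general in $f_0+(I_0I_1I_2I_3)_4$. The cubics $p_i,p_i'$ are determined by $f$ modulo $I_i$. Adding to $f$ a large multiple of $s_ip+t_ip'$, with $p,p'$ from $(*)$, achieves property 3 for the index $i$. By openness, a general $f$ has property 3 for all $i$.

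By Bertini's theorem, $f$ is smooth outside $\bigcup\Pi_i$. At a singular point on $\Pi_i$ we would have $q_i=u_i=v_i=0$, and then $p_i=p_i'=0$. This contradicts property 3.
∎

Put $Q_i=Q(\alpha_i;s_i,t_i;p_i,p_i')$ and $\mathbf Q=\bigoplus_i Q_i$.

### Step 2. The cohomology algebra of $\mathbf Q$

We have $\alpha_i=(q_i)^{u_i,v_i}$. Three applications of Lemma 2(3) reduce $C(Q_i,Q_i)$ to
$$B_0\xrightarrow{0}B_2\xrightarrow{2q_i}B_4\xrightarrow{0}B_6 ,$$
where $B$ is a complete intersection with socle in degree 6. So $H^k(Q_i,Q_i)$ is $\mathbb C$ for $k=0,3$ and zero otherwise.

Let $i\ne j$ and $\beta=\alpha_i|_{\Lambda_{ij}}$. Writing corners in the form $B\sigma_{i+j}$, the corner rule gives
$$H^k(Q_j,Q_i)\cong H^{k-1}(\beta,\beta).$$
The coefficients of $\beta$ span $\mathfrak{sl}_2$, so $H^0(\beta,\beta)=\mathbb C$. The 1-cocycles are the traceless matrices $B$ of binary quadrics with $\operatorname{tr}(\beta B)=0$. They form a space of dimension $9-5=4$, and the coboundaries form a space of dimension 3. Together with (F1), this shows that $H^k(Q_j,Q_i)$ is $\mathbb C$ for $k=1,2$ and zero otherwise.

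Choose cocycles $a_{ij}\in C^1(Q_j,Q_i)$ with corner $\sigma_{i+j}$.

For distinct $i,j,k$, the forms $(s,t)=(s_j,t_j)$ are coordinates on $\Lambda_{ik}$. With $\beta=\alpha_i|_{\Lambda_{ik}}$ and subscripts denoting partial derivatives, set
$$\Omega_{ik}=\beta_s\beta_t-\beta_t\beta_s .$$
The other choice of $j$ replaces $(s,t)$ by $(-s,-t)$, so $\Omega_{ik}$ does not depend on $j$. Also $\Omega_{ki}=\sigma_{i+k}\Omega_{ik}\sigma_{i+k}$.

**Lemma 6.** For distinct $i,j,k$, the corner of $a_{ij}a_{jk}$ is cohomologous to $\frac12\Omega_{ik}\,\sigma_{i+j}\sigma_{j+k}$. This class is nonzero.

*Proof.* Work on $\Lambda_{ik}$, with $\beta=\alpha_i$, $\gamma=\alpha_k$, $g=\sigma_{i+j}$ and $g'=\sigma_{j+k}$. Here $\alpha_j=0$, so $f=\beta^2=\gamma^2=sp_j+tp_j'$. By Euler's formula there is a quadric $e$ with
$$p_j=\tfrac14f_s+te,\qquad p_j'=\tfrac14f_t-se.$$

Let $\varphi$ be the last block column of $a_{jk}$, and $\psi$ the first block row of $a_{ij}$. The corner we want is $\psi\varphi$. We have $\varphi_1=g'$, $\psi_4=g$, $Q_j\varphi+\varphi\gamma=0$ and $\beta\psi+\psi Q_j=0$. By (1), these equations include
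$$s\varphi_2+t\varphi_3=-g'\gamma,\qquad t\varphi_4=-p_jg'-\varphi_2\gamma,$$
$$t\psi_2-s\psi_3=-\beta g,\qquad s\psi_1=-p_j'g-\beta\psi_2.$$

The left-hand equations determine $(\varphi_2,\varphi_3)$ up to $(tN,-sN)$ and $(\psi_2,\psi_3)$ up to $(sN',tN')$, with $N,N'$ constant. These ambiguities are removed by the coboundaries of $(0,0,0,N)^t$ and $(N',0,0,0)$, which do not affect the class of $\psi\varphi$. Using $f_s=\gamma_s\gamma+\gamma\gamma_s$, $f_t=\beta_t\beta+\beta\beta_t$ and Euler's formula, we may therefore take
$$\varphi=\big(g',\ -\tfrac12g'\gamma_s,\ -\tfrac12g'\gamma_t,\ g'(\tfrac18\Omega_{ki}-e)\big)^t,$$
$$\psi=\big((\tfrac18\Omega_{ik}+e)g,\ -\tfrac12\beta_tg,\ \tfrac12\beta_sg,\ g\big).$$
Since $gg'$ is a nonzero multiple of $\sigma_{i+k}$, we have $gg'\gamma=-\beta gg'$. Hence
$$\psi\varphi=(\tfrac18+\tfrac14+\tfrac18)\,\Omega_{ik}\,gg'.$$

For nonvanishing, write $\beta=s^2X+2stY+t^2Z$, where $X,Y,Z$ is a basis of $\mathfrak{sl}_2$. The linear form
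$$s^2B_0+2stB_1+t^2B_2\longmapsto\operatorname{tr}(ZB_0-2YB_1+XB_2)$$
kills every coboundary $\beta N-N\beta$. On $\Omega_{ik}=4(s^2[X,Y]+st[X,Z]+t^2[Y,Z])$ it takes the value $12\operatorname{tr}(X[Y,Z])\ne0$.
∎

For $a=1,2,3$, let $\theta_a\in H^1(\mathbf Q,\mathbf Q)$ be the class of the sum of the $a_{ij}$ with $i+j=a$. These classes anticommute by Lemma 6. They square to zero because $H^2(Q_i,Q_i)=0$.

Let $1_j$ be the projector onto $Q_j$. The products $\theta_a\theta_b1_j$ with $a\ne b$ are nonzero by Lemma 6. Then $\theta_1\theta_2\theta_31_j\ne0$ by (F1). Comparing dimensions, we conclude that
$$\text{the elements }\theta_J1_j\quad(J\subset\{1,2,3\},\ j\in G)\quad\text{form a basis of }H^\bullet(\mathbf Q,\mathbf Q).\tag{2}$$

### Step 3. A first-order deformation

By (I1), choose $\dot\alpha_i\in\mathfrak{sl}_2\otimes S_2$ with
$$\dot\alpha_i|_{\Lambda_{ik}}=-\tfrac{\sqrt{-1}}4\,\Omega_{ik}\qquad(k\ne i).$$
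Since $\Omega_{ik}$ is a cocycle, the scalar quartic $\alpha_i\dot\alpha_i+\dot\alpha_i\alpha_i$ vanishes on each $\Lambda_{ik}$. By (I2) there is a single quartic $\dot f$ with
$$\dot f=\alpha_i\dot\alpha_i+\dot\alpha_i\alpha_i+s_i\dot p_i+t_i\dot p_i'\qquad(i\in G),$$
for suitable cubics $\dot p_i,\dot p_i'$.

Let $\dot Q_i$ be the matrix (1) with $(\alpha,s,t,p,p')$ replaced by $(\dot\alpha_i,0,0,\dot p_i,\dot p_i')$. Then $[Q_i,\dot Q_i]=\dot f$. So the bracket with $\bigoplus\dot Q_i$ induces a derivation $\mu$ of $H^\bullet(\mathbf Q,\mathbf Q)$, which kills the projectors $1_j$.

For $i+k=c$, the corner of $\dot Q_ia_{ik}+a_{ik}\dot Q_k$ is
$$\dot\alpha_i\sigma_c+\sigma_c\dot\alpha_k=-\tfrac{\sqrt{-1}}2\,\Omega_{ik}\sigma_c .$$
Lemma 6 therefore gives
$$\mu(\theta_c)=-\theta_a\theta_b\qquad\text{for cyclic }(a,b,c).\tag{3}$$
This is the Chevalley–Eilenberg differential of $\mathfrak{sl}_2$ in the basis $J_a=-\frac{\sqrt{-1}}2\sigma_a$, for which $[J_a,J_b]=J_c$.

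### Step 4. Inserting a representation

Let $V_m$ be the irreducible representation of $\mathrm{SL}_2$ of dimension $m\ge2$. Put $W=V_m$ if $m$ is odd, and $W=V_m\otimes\mathbb C^2$ if $m$ is even. The dimensions $n=\dim W$ are exactly the integers $n\ge3$ with $n\not\equiv2\pmod4$.

Let $\mathfrak{sl}_2$ act on the factor $V_m$. Let the quaternion group $\{\pm1,\pm\sqrt{-1}\sigma_a\}$ act on $W$, diagonally when $m$ is even. Its centre acts trivially. Identifying its character group with $G$, we get a grading
$$W=\bigoplus_{i\in G}W_i,\qquad J_aW_i\subset W_{i+a}.$$
By Schur's lemma, the only grading-preserving endomorphisms of $W$ that commute with $\mathfrak{sl}_2$ are the scalars.

Set
$$A_0=\bigoplus_iQ_i\otimes1_{W_i},\qquad
A_1=\bigoplus_i\dot Q_i\otimes1_{W_i}+\sum_{i\ne j}a_{ij}\otimes J_{i+j}|_{W_j}.$$
Then $A_0^2=f$ and $[A_0,A_1]=\dot f$. Give $\theta_a$ the $G$-degree $a$. By (2), the algebra $H=H^\bullet(A_0,A_0)$ is the part of $G$-degree zero in
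$$\textstyle\bigwedge(\theta_1,\theta_2,\theta_3)\otimes\operatorname{End}W.$$

The cocycles $\dot Q_i^2$ are exact because $H^2(Q_i,Q_i)=0$. So by (3), the class of the cocycle $A_1^2$ is
$$\sum_{(a,b,c)\text{ cyclic}}\theta_a\theta_b\otimes([J_a,J_b]-J_c)=0.$$
Choose $A_2$ with $[A_0,A_2]=-A_1^2$. The differential induced by $A_1$ on $H$ is
$$\delta(\omega\otimes N)=\mu(\omega)\otimes N+\sum_a\theta_a\omega\otimes[J_a,N].$$
Thus $(H,\delta)$ is the summand of $G$-degree zero in the Chevalley–Eilenberg complex of $\operatorname{End}W$. Its $H^0$ is $\mathbb C$, and its $H^1$ and $H^2$ vanish by (F4).

Lemma 3, with $Z=S_4\cdot\mathrm{id}$, now gives a good root $A$ over $\mathbb K$. It has $\dim U_0=4n$, and its constant block is
$$\varepsilon D+O(\varepsilon^2),\qquad D=\sum_a\sigma_a\otimes J_a .$$
The Pauli relations and the value of the Casimir operator give
$$D^2-\sqrt{-1}\,D=\sum_aJ_a^2=-\frac{m^2-1}4\ne0.$$
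So $D$ is invertible, and Proposition 1 proves (a) for $r=2n$.

## 4. Rank $2n$ for $n=4k+2$, $k\ge0$

### Step 1. Four disjoint lines on a K3 surface

Let $S'=\mathbb C[z_1,\dots,z_4]$ and $F=z_1^4-z_2^4+z_3^4-z_4^4$. Indices now lie in $\mathbb Z/4$. With $\zeta=(\sqrt{-1})^i$, put $s_i=z_1-\zeta z_2$, $t_i=z_3-\zeta z_4$, and
$$M_i=Q\Big(0;\,s_i,t_i;\,\frac{z_1^4-z_2^4}{s_i},\frac{z_3^4-z_4^4}{t_i}\Big),$$
where $0$ is a $1\times1$ matrix. The parity operator $(-1)^i\operatorname{diag}(1,-1,-1,1)$ makes $M_i$ a factorization of $F$.

Lemma 2 and the corner rule give all the $\partial$-cohomology:

* $\mathcal H^-(M_i,M_i)=0$ and $\mathcal H^+(M_i,M_i)=S'/(s_i,t_i,z_2^3,z_4^3)$.
* For $i\ne j$, the total cohomology from $M_j$ to $M_i$ is one-dimensional. It lies in degree 2, has parity $(-1)^{i+j}$, and is detected by its constant corner.

Let $\omega_i\in\operatorname{Ext}^2(M_i,M_i)$ have trace 1. By (F2), choose generators $a_i\in\operatorname{Ext}^1(M_i,M_{i+1})$ and $b_i\in\operatorname{Ext}^1(M_{i+1},M_i)$ with
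$$b_ia_i=\omega_i,\qquad a_ib_i=-\omega_{i+1}.$$
We use the same letters for representing cocycles.

The map
$$S'_4\longrightarrow\bigoplus_i\operatorname{Ext}^2(M_i,M_i)\tag{4}$$
is surjective. Indeed, the monomials $z_1^az_2^{2-a}z_3^bz_4^{2-b}$ restrict to $\zeta^{a+b}z_2^2z_4^2$, and taking $a+b=0,1,2,3$ gives a Vandermonde matrix.

### Step 2. A rigid factorization

Let $W$ have basis $e_1,\dots,e_n$, graded by the index modulo 4. Its graded dimensions are $n_1=n_2=k+1$ and $n_3=n_0=k$. Define numbers
$$y_{4m}=m,\qquad y_{4m+2}=m-k,\qquad y_{4m+1}=y_{4m+3}=m+1.$$
Then $y_0=y_n=0$, and $y_\ell\ne0$ for $0<\ell<n$. The difference $\lambda_\ell=y_\ell-y_{\ell-1}$ depends only on $\ell$ modulo 4.

Define $Re_\ell=e_{\ell+1}$ and $Le_\ell=y_{\ell-1}e_{\ell-1}$, with $e_0=e_{n+1}=0$. Then $LR-RL$ acts on $W_i$ by the scalar $\lambda_i$. An endomorphism commuting with $R$ and $L$ preserves $\ker L=\mathbb Ce_1$, and $e_1$ generates $W$ under $R$. So every such endomorphism is scalar.

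Put
$$A_0=\bigoplus_iM_i\otimes1_{W_i},\qquad A_1=\sum_i\big(a_i\otimes R|_{W_i}+b_i\otimes L|_{W_{i+1}}\big).$$
The class of $A_1^2$ is $\sum_i\lambda_i\omega_i\otimes1_{W_i}$. By (4), this is the class of a scalar quartic. So there is an odd $A_2$ with $[A_0,A_2]+A_1^2$ scalar.

We apply Lemma 3 to the algebra whose $j$-th piece consists of the endomorphisms of degree $2j$ and parity $(-1)^j$, with $Z=S_4'\cdot\mathrm{id}$. Here $H=\operatorname{Ext}^\bullet(A_0,A_0)$ lies in degrees $0,1,2$.

The group $H^0(H,\delta)$ consists of the graded endomorphisms commuting with $R$ and $L$, so it is $\mathbb C$. By (F2), the two differentials of $(H,\delta)$ are transposes of each other up to sign. So $\tau$ identifies $H^2(H,\delta)$ with $\mathbb C$. By (4), this group is spanned by a scalar quartic. Finally, the Euler characteristic is
$$2\sum n_i^2-2\sum n_in_{i+1}=\sum(n_i-n_{i+1})^2=2,$$
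so $H^1(H,\delta)=0$.

Lemma 3 gives a factorization $M\equiv A_0+\varepsilon A_1\pmod{\varepsilon^2}$ of a quartic $F_\varepsilon$. Its constant block is $\varepsilon D+O(\varepsilon^2)$, where $D$ is an $n\times n$ tridiagonal matrix with zero diagonal and all adjacent off-diagonal entries nonzero. Since $n$ is even, $D$ is invertible.

Over $\mathbb K$, put $B=\mathcal H^+(M,M)$. We claim:

1. $\mathcal H^-(M,M)=0$, and $B$ lies in degrees $0,\dots,4$.
2. $B_0=\mathbb K\cdot\mathrm{id}$, and $B_4$ is one-dimensional, spanned by an element of $S'_4\cdot\mathrm{id}$.
3. For general $h\in S_2'$, the maps $h:B_1\to B_3$ and $h^2:B_0\to B_4$ are bijective.

Lemma 3 gives claim 2 and $\mathcal H^-_2=0$. The remaining vanishings in claim 1 hold at $\varepsilon=0$ by Step 1, and hence over $\mathbb K$.

In odd degrees, the cohomology at $\varepsilon=0$ has only even parity. By the Smith decomposition in the proof of Lemma 3, the cohomology over $\mathbb C[[\varepsilon]]$ in those degrees is free and commutes with specialization. At $\varepsilon=0$, multiplication by $z_2z_4$ is bijective from degree 1 to degree 3. This proves the first half of claim 3. The second half follows from claim 2, because squares of quadrics span $S_4'$.

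### Step 3. Adding two variables

Adjoin variables $x,y$. Let $\Gamma$ be the parity operator of $M$, take $h$ as in claim 3, and put
$$q=h+xy,\qquad N=M+q\Gamma,\qquad A=N^{x^2,y^2}.$$
Then $A$ is a root of the six-variable quartic $F_\varepsilon+q^2+x^2y^2$. It has $\dim U_0=4n$. Its constant block consists, up to sign, of two copies of that of $M$, so it is invertible.

By Lemma 2(3), $H^\bullet(A,A)$ is the cohomology of $C(N,N)$ modulo $(x^2,y^2)$. Write a $j$-cochain as $\varphi+\Gamma\psi$, where $\varphi$ has parity $(-1)^j$ and $\psi$ has the opposite parity. Then
$$d(\varphi+\Gamma\psi)=\partial\varphi+2q\psi-\Gamma\,\partial\psi.$$
So this complex is the cone of multiplication by $2q$ on the $\partial$-complex. The cohomology of the latter is $\widetilde B=B[x,y]/(x^2,y^2)$, all of even parity. The long exact sequence gives $H^0(A,A)=\mathbb K$ and
$$0\to H^1(A,A)\to\widetilde B_2\xrightarrow{2q}\widetilde B_4\to H^2(A,A)\to0.$$
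By Lemma 4, $A$ is good. Proposition 1 proves (a) for $r=2n$.

Sections 3 and 4 together cover every $n\ge2$, so part (a) is proved.
∎

## 5. No other rank occurs

Let $X$ be smooth, and let $\eta$ be the hyperplane class. By the Lefschetz theorem for weighted hypersurfaces, $H^{\rm even}(X,\mathbb Q)=\mathbb Q[\eta]/(\eta^6)$.

Let $F\in\mathcal A_X$ be a nonzero vector bundle. By Beilinson's decomposition, $\pi_*F$ lies in $\langle\mathcal O(-2),\mathcal O(-1)\rangle$. Grothendieck–Riemann–Roch and the projection formula give
$$\operatorname{ch}(\pi_*F)=\operatorname{ch}(F)\operatorname{ch}(\pi_*\mathcal O_X)=\operatorname{ch}(F)(1+e^{-2\eta})$$
as polynomials in $\eta$. So for some rational numbers $a,b$,
$$\operatorname{ch}(F)=\frac{2ae^{-\eta}+2be^{-2\eta}}{1+e^{-2\eta}}
=(a+b)-b\eta-\frac a2\eta^2+\frac b3\eta^3+\frac{5a}{24}\eta^4+\cdots.\tag{5}$$
Thus $c_1(F)=-b\eta$ and $c_2(F)=\frac12(a+b^2)\eta^2$.

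The ramification divisor is a smooth hypersurface in $\mathbb P^5$. By the Lefschetz theorem, it carries integral homology classes on which $\eta$ and $\eta^2$ take the value 1. Hence $b$ and $(a+b^2)/2$ are integers. It follows that $\operatorname{rk}F=a+b$ is even.

Suppose the rank is 2, so that $a=2-b$. By (5), the first four power sums of the Chern roots are $-b,\ -a,\ 2b,\ 5a$, times the corresponding powers of $\eta$. Newton's identities for two roots give
$$4b=b^3+3ab,\qquad 5a=a^2-\tfrac12(a+b^2)^2.$$
The first equation forces $b\in\{0,1,2\}$. The second then reads $10=2$, $5=-1$ or $0=-8$ respectively. This contradiction proves (b).
∎

**Proof of the Corollary.** A very general $X$ carries all the bundles $E_r$. By (5), $\operatorname{ch}E_r(-1)=r/\cosh\eta$. So in the lattice $K_0(\mathcal A_X)/\ker\chi$, where $\chi$ is the Euler form,
$$4\,[E_r(-1)]=r\,[E_4(-1)].$$
These classes are nonzero. Otherwise $\chi(-,E_r(-1))$ would vanish on $\mathcal A_X$ and on $\mathcal O_X,\dots,\mathcal O_X(3)$, hence on all of $D^b(X)$, which fails for a skyscraper sheaf. The classes therefore have pairwise different divisibilities. Autoequivalences preserve divisibility, so the bundles $E_r(-1)$ lie in pairwise different orbits.
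∎
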